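\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmarginratio=1:1,hscale=0.75]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\Omega}
\newcommand{\ob}{\overline{\Omega}}
\newcommand{\TV}{\widetilde{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\vep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Eventual smoothness for an exponential thin film equation]{Eventual smoothness for an exponential thin film equation: a necessary and sufficient condition in every dimension}
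\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Neumann problem for $u_t=\Delta e^{-\Delta u}$ on a bounded smooth domain in $\R^d$. For data of finite energy a global strong solution is known to exist, but $\Delta u$ may contain a singular measure. We prove, in every dimension and with no smallness assumption, that this solution becomes smooth and classical after a finite time if and only if the Newtonian potential of the initial datum is bounded. For bounded energy, the time after which the solution is smooth with $|\Delta u|\le1$ grows linearly with the sup norm of the potential. If the potential is unbounded, then the solution is unbounded at every time. In particular, all data in $L^2\cap L^q$ with $q>d/2$ are eventually smoothed, and this is false for $q=d/2$ when $d\ge4$.
\end{abstract}

\keywords{Fourth-order exponential parabolic equation, latent singularity, eventual regularity, Newtonian potential, Young integral}
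\maketitle

\section{Introduction}

\subsection{Background}
A crystal surface relaxes through the diffusion of adatoms, whose density is the exponential of the chemical potential. When the surface energy is quadratic and the exponential is not linearized, the height $u$ obeys the following model, which goes back to \cite{KDM,MW}:
\begin{equation}\label{maineq}
\left\{
\begin{array}{cl}
u_t=\Delta e^{-\Delta u} & \text{in }\om\times(0,\infty),\\
\nabla u\cdot\nu=\nabla e^{-\Delta u}\cdot\nu=0 & \text{on }\partial\om\times(0,\infty),\\
u(\cdot,0)=u^0 & \text{in }\om .
\end{array}\right.
\end{equation}
Here $\om\subset\R^d$ is a bounded connected domain with smooth boundary and outer normal $\nu$, and $u^0$ has mean zero.

Liu and Xu \cite{LX} constructed global solutions and observed that $\Delta u$ must be allowed to be a measure. Gao, Liu and Lu \cite{GLL} treated \eqref{maineq} as the $L^2$ gradient flow of
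\[
\phi(u)=\int_\om w\dd x,\qquad w:=e^{-(\Delta u)_\|},
\]
where $(\Delta u)_\|$ is the absolutely continuous part of $\Delta u$. Their main theorem says that, if $\phi(u^0)<\infty$, the flow is a global strong solution: $u_t=\Delta w$ almost everywhere. The singular part of $\Delta u$, which they call the latent singularity, is not excluded at any time.

The global results that exclude it require small data. Liu and Strain \cite{LS} on $\R^d$, and Granero-Belinch\'on and Magliocca \cite{GM} and Ambrose \cite{Amb} on the torus, assume that $\Delta u^0$ is small in the Wiener algebra. Price and Xu \cite{PX} treat the equation with an evaporation term for $d=2,3$, under size conditions on $e^{-\Delta u^0}$ in $H^2$ and on $e^{\Delta u^0}$ in $L^\infty$. Partial regularity for a related exponential equation is proved in \cite{Xu}.

In this work we determine exactly which solutions of \cite{GLL} become classical. Let $\G$ be the inverse of the Neumann operator $-\Delta$ on functions of mean zero. Let $T_*$ be the time after which $u$ is smooth, has no latent singularity and satisfies $|\Delta u|\le1$. Our main result, Theorem \ref{mainth}, is that in every dimension
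\begin{equation}\label{intro}
C^{-1}\|\G u^0\|_{L^\infty}-1\le T_*\le C\big(1+\|\G u^0\|_{L^\infty}\big),
\end{equation}
where $C$ depends only on $\om$ and on a bound for $\phi(u^0)$. If $\G u^0$ is unbounded, then $u(t)$ is unbounded and $\essinf w(t)=0$ for all $t>0$. Corollary \ref{corLq} gives the sharp Lebesgue exponent for data of possibly infinite energy.

\subsection{Formal observations}\label{sec1.2}
Write $\bar f$ for the mean of $f$. Applying $\G$ to the equation gives
\[
(\G u)_t=\bar w-w\le \phi(u^0)/|\om| .
\]
Thus a well in the graph of $\G u$ is filled at bounded speed. This explains the first inequality in \eqref{intro}.

For $d\le3$ the potential of an $L^2$ function is always bounded, and eventual regularity is easy to predict. Indeed $\|\Delta w\|_{L^2}=\|u_t\|_{L^2}\to0$ and $H^2\subset L^\infty$, so $w$ becomes uniformly close to its mean. For $d\ge4$ the energy estimates bound $w$ neither from above nor from below, and two other observations are needed.

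First, although the equation is of fourth order, the sign of $w$ gives a one-sided estimate. For smooth solutions,
\[
\ddt\int_\om F(u)\dd x=-\int_\om F''(u)\,w\log w\dd x+\int_\om F'''(u)\,w|\nabla u|^2\dd x\le\int_\om F''(u)\dd x
\]
whenever $F''\ge0\ge F'''$. So the negative part of $u$ can grow only slowly in $L^r$, for every finite $r\ge2$. A refinement shows that $u$ is nondecreasing in time up to errors in $L^r$.

Second, since $\Delta u=-\log w$, a weight $\eta$ with $\nabla\eta\cdot\nu=0$ satisfies
\[
\int_\om\eta\,(w-1)\log w\dd x=\int_\om u\,\Delta\big(\eta(1-w)\big)\dd x .
\]
Take for $\eta$ a positive fundamental solution of $\Delta^2$. Up to small errors, the left side controls $\G u$ at the pole linearly, while the right side is bilinear in $u$ and $u_t$. If $u$ were monotone in time, the time integral of the right side would be at most $CM^2$, where $M$ is the size of the potential. In a time $\tau$ the potential would then drop from $M$ to $CM^2/\tau$, and iteration would remove it in a time of order $M$.

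\subsection{Overview of the method and related ideas}
We make the first observation rigorous by testing the variational inequality with the maximum of $u$ and a moving barrier. This uses Kato's inequality and is close to the invariance criteria for convex sets in \cite{Br}. The resulting bound does not control the total variation of $u$ in time in $L^r$ for large $r$. It does control the modulus of variation, in the sense of \cite{Ch}, well enough to estimate the bilinear term by Young's argument \cite{Yo}. The spatial integrals are handled with the 3G inequality of potential theory; see \cite{CFZ}. The monotonicity of potentials is a familiar tool for porous medium equations \cite{Pi}. The last step is a superlinear iteration with smoothing, in the spirit of Nash and Moser, which compares $u$ with a sequence of small classical solutions.

Section \ref{sec2} contains the setting and the one-sided estimates. In Section \ref{sec3} we prove the quadratic decay of the potential, and in Section \ref{sec4} the main theorem.

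\section{Gradient flow and one-sided estimates}\label{sec2}

\subsection{Preliminaries}
We write $\|\cdot\|_r$ for the norm of $L^r(\om)$, set $H:=\{f\in L^2(\om):\bar f=0\}$, and fix
\begin{equation}\label{exps}
p:=d+5,\qquad \theta:=\frac1{8p},\qquad \beta:=\frac{1-\theta}2 .
\end{equation}
Let $A=-\Delta$ with domain $D(A)=\{g\in H^2(\om):\nabla g\cdot\nu=0\}$, and let $\lambda_1$ be its first positive eigenvalue. The algebra $\T:=C^\infty(\ob)\cap D(A)$ is dense in $C(\ob)$. The heat semigroup $P_s=e^{-sA}$ preserves positivity and constants, is a contraction on each $L^r$, and maps finite measures on $\ob$ into $\T$.

Let $\G f$ be the solution of $A\G f=f-\bar f$ with mean zero. Its kernel $G$ is symmetric, smooth off the diagonal and bounded below. Fix $c_0$ with $K:=G+c_0\ge1$, and let $\K$ be the operator with kernel $K$. We use the classical bounds
\begin{equation}\label{green}
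C^{-1}|x-y|^{2-d}\le K(x,y)\le C|x-y|^{2-d},\qquad|\nabla_xG(x,y)|\le C|x-y|^{1-d}\qquad(d\ge3),
\end{equation}
and $K\le C(1+|\log|x-y||)$ for $d\le2$. They follow from the two-sided Gaussian bounds for the Neumann heat kernel (see \cite{CK}) and local elliptic estimates. Consequently $|G|\le CK$, and $\K$ maps $L^r$ to $L^\infty$ if $r>\max\{1,d/2\}$. Some power $\K^j$ has a bounded kernel, and $j=2$ suffices if $d\le3$. For a measure $\gamma\ge0$, the function $\K^2\gamma$ is lower semicontinuous, so its supremum over $\ob$ equals $\|\K^2\gamma\|_\infty$.

Let $\TV$ be the space of $u\in L^2(\om)$ for which there is a finite signed measure $\Delta u$ on $\ob$ with
\[
\int_\om u\Delta g\dd x=\int_{\ob}g\dd(\Delta u)\qquad\text{for all }g\in\T .
\]
This measure has total mass zero, and $\Delta P_su=P_s\Delta u$. Moreover,
\begin{equation}\label{rep}
u-\bar u=-\K\Delta u,\qquad \int_\om u\Delta g\dd x=\lim_{s\to0}\int_{\ob}P_sg\dd(\Delta u)\quad\text{for }g\in D(A).
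\end{equation}
Let $\Delta u=(\Delta u)_\|+(\Delta u)_\bot$ be the Lebesgue decomposition, and define on $L^2(\om)$
\[
\phi(u):=\begin{cases}\int_\om e^{-(\Delta u)_\|}\dd x&\text{if }u\in\TV\text{ and }(\Delta u)_\bot\ge0,\\ +\infty&\text{otherwise.}\end{cases}
\]
When $\phi(u)<\infty$ we write $w=e^{-(\Delta u)_\|}$ and $\mu=(\Delta u)_\bot$, so that $\Delta u=\mu-\log w$. Since $(\Delta u)^-=\log^+w$, every $u\in H$ with $\phi(u)\le E$ satisfies
\begin{equation}\label{upper}
|\Delta u|(\ob)\le2E,\qquad u\le\K(\log^+w)\le C(\om,E).
\end{equation}

The functional $\phi$ is convex. It is lower semicontinuous on $L^2$, by the first bound in \eqref{upper} and the weak-$*$ lower semicontinuity of convex functionals of measures \cite[Theorem 2.34]{AFP}. Its domain is dense, and it is invariant under addition of constants. By \cite[Chapter III]{Br}, each $u^0\in H$ therefore generates a unique $u\in C([0,\infty);H)$, locally Lipschitz for $t>0$, such that $u(0)=u^0$ and
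\begin{equation}\label{vi}
\phi(g)-\phi(u(t))\ge-\int_\om u_t(t)\,(g-u(t))\dd x\qquad\text{for all }t>0,\ g\in L^2(\om).
\end{equation}
Here $u_t$ is the right derivative. We call $u$ \emph{the solution} of \eqref{maineq}. The flow is a contraction on $H$, and
\begin{equation}\label{energy}
\phi(u(t))\le|\om|+\frac{\|u^0\|_2^2}{2t},\qquad\int_s^t\|u_t\|_2^2\dd t'=\phi(u(s))-\phi(u(t))\quad(0\le s<t).
\end{equation}

\begin{remark}
For $\phi(u^0)<\infty$ this is the solution of \cite{GLL}. We take the measures on $\ob$, as weak-$*$ compactness requires. In \cite{GLL} the constraint $|\Delta u|(\ob)\le2\phi(u^0)+1$ is added to $\phi$. By \eqref{upper} the flow of $\phi$ satisfies this constraint, so the two flows agree by uniqueness.
\end{remark}

From now on, except in Section \ref{sec4.3}, $u$ is a solution with $\phi(u^0)\le E$, where we may assume $E\ge e|\om|$. The positive constants $C,c$ depend only on $\om$ and $E$, and $C_r$ depends also on $r$.

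\subsection{Subdifferential of the functional $\phi$}
The identity \eqref{compl} below says, in weak form, that $w$ vanishes on the latent singularity.

\begin{lem}\label{subdiff}
For every $t>0$ we have $w\in D(A)$, $u_t=\Delta w$ and
\begin{equation}\label{compl}
\int_\om u\,\Delta(\eta w)\dd x=-\int_\om\eta\,w\log w\dd x\qquad\text{for all }\eta\in\T .
\end{equation}
\end{lem}

\begin{proof}
As in \cite{GLL}, test \eqref{vi} with $u\pm\vep g$ and let $\vep\to0$. This gives $\int w\Delta g=\int u_tg$ for all $g\in\T$. Taking $g=\G\zeta$ with $\zeta\in C^\infty(\ob)$, we get $w-\bar w=-\G u_t$. Hence $w\in D(A)$ and $u_t=\Delta w$.

Multiplication by $\eta$ is bounded on $D(A)$. So there is $y\in H$ with $\int yf=-\int u\Delta(\eta\G f)$ for all $f\in H$. Setting $k:=|\om|^{-1}\int u\Delta\eta$, we obtain
\begin{equation}\label{ydef}
\int_\om y\Delta g\dd x=\int_\om u\Delta(\eta g)\dd x-k\int_\om g\dd x\qquad\text{for }g\in D(A).
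\end{equation}
Thus $y\in\TV$ and $\Delta y=\eta\Delta u-k$. For small $|\vep|$ it follows that $\phi(u+\vep y)=e^{\vep k}\int w^{1+\vep\eta}$. Since $w\in L^2$, this is differentiable at $\vep=0$, and \eqref{vi} gives
\[
\int_\om w(\eta\log w+k)\dd x=-\int_\om y\Delta w\dd x .
\]
Now use \eqref{ydef} with $g=w$.
\end{proof}

\begin{lem}\label{kato}
Let $t>0$, and let $b\in\TV$ satisfy $(\Delta b)_\bot\ge0$. Then, at time $t$,
\begin{equation}\label{barrier}
-\int_\om u_t\,(b-u)^+\dd x\le\int_{\{b>u\}}e^{-(\Delta b)_\|}\dd x .
\end{equation}
\end{lem}

\begin{proof}
Let $\Theta$ be smooth and convex, with $\Theta=0$ on $(-\infty,0]$ and $\Theta'=1$ on $[1,\infty)$. Put $\Theta_j(\cdot)=\Theta(j\,\cdot)/j$. The function $y=P_su+\Theta_j(P_sb-P_su)$ belongs to $\T$ and satisfies
\[
\Delta y\ge(1-\Theta_j')\,P_s(\Delta u)_\|+\Theta_j'\,P_s(\Delta b)_\| ,
\]
where $\Theta_j'$ is evaluated at $P_sb-P_su$. Multiply by $0\le g\in\T$ and integrate by parts. Letting $s\to0$ and then $j\to\infty$ gives
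\[
\int_\om\max\{u,b\}\Delta g\dd x-\int_\om g\big[\mathbf 1_{\{b\le u\}}(\Delta u)_\|+\mathbf 1_{\{b>u\}}(\Delta b)_\|\big]\dd x\ge0 .
\]
Since $1\in\T$, a positive functional on $\T$ is given by a finite nonnegative measure on $\ob$. Hence $\max\{u,b\}\in\TV$, and its Laplacian is at least the function in brackets. Therefore
\[
\phi(\max\{u,b\})\le\phi(u)+\int_{\{b>u\}}e^{-(\Delta b)_\|}\dd x .
\]
Testing \eqref{vi} with $\max\{u,b\}$ yields \eqref{barrier}.
\end{proof}

\subsection{Almost monotonicity in time}
By Lemma \ref{subdiff} and \eqref{energy}, $w\in L^2(0,T;D(A))$ for all $T$. For $0\le s\le t$ set
\[
W(s,t):=\int_s^tw(t')\dd t'\ge0,\qquad\text{so that}\quad\Delta W(s,t)=u(t)-u(s).
\]

\begin{prop}\label{drop}
For $0\le s<t$, $\lambda>0$ and $2<r<\infty$,
\begin{equation}\label{dropr}
\big\|\big(u(s)-u(t)-\lambda W(s,t)\big)^+\big\|_r^r\le C_r(t-s)\lambda^{2-r}.
\end{equation}
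Moreover,
\begin{equation}\label{Wbound}
\|W(s,t)\|_\infty+\|\G u(t)-\G u(s)\|_\infty\le C(1+t-s).
\end{equation}
\end{prop}

\begin{proof}
Fix $s$ and $k\ge0$, and take the barrier $b(t):=u(s)-\lambda W(s,t)-k$. Then $b_t=-\lambda w\le0$ and
\[
\Delta b(t)=\Delta u(s)-\lambda\big(u(t)-u(s)\big).
\]
On $\{b(t)>u(t)\}$ we have $u(t)-u(s)<-k$, and hence $e^{-(\Delta b)_\|}\le e^{-\lambda k}w(s)$. By Lemma \ref{kato},
\[
\frac12\ddt\|(b-u)^+\|_2^2\le-\int_\om u_t(b-u)^+\dd x\le Ee^{-\lambda k}\qquad\text{for a.e. }t>s .
\]
As $b(s)\le u(s)$, we get $\|(b-u)^+(t)\|_2^2\le2E(t-s)e^{-\lambda k}$. Multiply by $k^{r-3}$ and integrate in $k$, using
\begin{equation}\label{layer}
\int_0^\infty k^{r-3}\big((y-k)^+\big)^2\dd k=\frac{2\,(y^+)^r}{r(r-1)(r-2)} .
\end{equation}
This proves \eqref{dropr}.

It suffices to prove \eqref{Wbound} for $t-s\le1$. Write $W=W(s,t)$, so that $\|W\|_1\le E$. By \eqref{dropr} with $\lambda=1$ and $r=p$,
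\[
W-\overline W=\G\big(u(s)-u(t)\big)=\K\big(u(s)-u(t)\big)\le\K W+C .
\]
Iterating gives $0\le W\le\K^jW+C$, where $\K^j$ has a bounded kernel. Both bounds in \eqref{Wbound} follow.
\end{proof}

Let $J=[a,a+\tau]$ with $a\ge0$ and $\tau>0$. Since $u_t\in L^2(\om\times J)$, we may assume that $u(x,\cdot)$ is absolutely continuous on $J$ for a.e.\ $x$. For such a function define the one-sided modulus of variation
\[
\omega_N[u](x):=\sup\Big\{\sum_{i=1}^N\big(u(x,t_{i-1})-u(x,t_i)\big)^+:\ t_0\le\dots\le t_N\text{ in }J\Big\}.
\]

\begin{prop}\label{modulus}
For $2<r<\infty$ and $N\ge1$, we have $\|\omega_N[u]\|_r\le C_r(1+\tau)^{1/2}N^{1/2+1/r}$.
\end{prop}

\begin{proof}
For $I=[s,t]$ let $f_I:=(u(s)-u(t)-\lambda W(s,t))^+$. Let $I$ run over the $2^n$ dyadic subintervals of $J$ of generation $n$. By \eqref{energy} and \eqref{dropr},
\[
\sum_I\|f_I\|_2^2\le2^{-n}\tau E,\qquad\sum_I\|f_I\|_{2r-2}^{2r-2}\le C_r\tau\lambda^{4-2r}.
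\]
The Cauchy--Schwarz inequality gives $\sum_I\|f_I\|_r^r\le C_r2^{-n/2}\tau\lambda^{2-r}$. Let $F_n$ be the maximum of the $f_I$ of generation $n$, and let $F:=2\sum_{n\ge0}F_n$. Then $\|F\|_r\le C_r\tau^{1/r}\lambda^{2/r-1}$.

An interval $[s,t]\subset J$ with dyadic endpoints is a union of nonoverlapping dyadic intervals, at most two from each generation. Hence $u(s)-u(t)\le\lambda W(s,t)+F$. By continuity, dyadic points suffice in the definition of $\omega_N$, and so
\[
\omega_N[u]\le\lambda W(a,a+\tau)+NF .
\]
Use \eqref{Wbound} and choose $\lambda=(N/(1+\tau))^{1/2}$.
\end{proof}

\subsection{Small classical solutions}
Let $Y_0:=L^p(\om)\cap H$ and $Y_1:=\{g\in W^{4,p}(\om)\cap H:\nabla g\cdot\nu=\nabla\Delta g\cdot\nu=0\}$. Define
\[
X:=(Y_0,Y_1)_{1-1/p,\,p},\qquad\mathbb E:=W^{1,p}(0,\infty;Y_0)\cap L^p(0,\infty;Y_1).
\]
Then $\mathbb E\hookrightarrow C_b([0,\infty);X)$. Since $p>d+4$, we have $X\hookrightarrow C^3(\ob)$, and elements of $\mathbb E$ have spatial derivatives up to order three that are H\"older continuous in $(x,t)$.

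We use maximal $L^p$ regularity: the map $v\mapsto(v_t+\Delta^2v,v(0))$ is an isomorphism from $\mathbb E$ onto $L^p(0,\infty;Y_0)\times X$. This follows from \cite[Theorem 8.2]{DHP}. The time interval may be infinite because the spectrum of $A^2$ on $Y_0$ lies in $[\lambda_1^2,\infty)$.

\begin{prop}\label{small}
There are $r_0>0$ and $L\ge1$, depending only on $\om$, with the following properties. A solution $v$ with $\|v(0)\|_X\le r_0$ satisfies $|\Delta v|\le1$. It is a smooth classical solution for $t>0$, and each of its derivatives is bounded on $\ob\times[1,\infty)$. Two such solutions satisfy
\begin{equation}\label{lip}
\sup_{t\ge0}\|v(t)-\tilde v(t)\|_X\le L\|v(0)-\tilde v(0)\|_X .
\end{equation}
\end{prop}

\begin{proof}
The equation reads
\[
v_t+\Delta^2v=Q(v):=(1-e^{-\Delta v})\Delta^2v+e^{-\Delta v}|\nabla\Delta v|^2 .
\]
For $v\in\mathbb E$, the function $Q(v)=\Delta(e^{-\Delta v}+\Delta v)$ has mean zero. On the unit ball of $\mathbb E$,
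\[
\|Q(v)-Q(\tilde v)\|_{L^p(0,\infty;Y_0)}\le C\big(\|v\|_{\mathbb E}+\|\tilde v\|_{\mathbb E}\big)\|v-\tilde v\|_{\mathbb E}.
\]
For small $r_0$, the contraction principle gives $v\in\mathbb E$ satisfying the equation, \eqref{lip} and $|\Delta v|\le1$.

Put $\sigma=e^{-\Delta v}$, which lies in $D(A)\cap C(\ob)$ for a.e.\ $t$. If $\phi(g)<\infty$, convexity and \eqref{rep} give
\[
\phi(g)-\phi(v)\ge-\int_{\ob}\sigma\dd\big(\Delta(g-v)\big)=-\int_\om(g-v)\Delta\sigma\dd x .
\]
So $v$ is the gradient flow. Finally, $v_t+\sigma\Delta^2v=\sigma|\nabla\Delta v|^2$ is uniformly parabolic, with H\"older continuous coefficient and right side, and $\nabla v\cdot\nu=\nabla\Delta v\cdot\nu=0$. Repeated use of the Schauder estimates \cite{So} on time intervals of bounded length gives the smoothness and the bounds.
\end{proof}

A solution $v$ on $[a,\infty)$ with $\|v(a)\|_X\le r_0$ will be called a \emph{small solution}. The zero function is one.

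\section{Decay of the potential}\label{sec3}

\subsection{The quadratic estimate}
For a measurable function $f$ define
\[
\|f\|_*:=\inf\big\{\|\K^2\gamma\|_\infty+\|\xi\|_p:\ |f|\le\K\gamma+\xi\ \text{a.e.}\big\},
\]
where $\gamma\ge0$ is a measure on $\ob$ and $\xi\ge0$ is a function. This quantity is homogeneous, subadditive and monotone in $|f|$, and $\|f\|_*\le\|f\|_p$. Since $\|\K\gamma\|_2^2=\int\K^2\gamma\dd\gamma$ and $\gamma(\ob)\le C\|\K^2\gamma\|_\infty$, we have
\begin{equation}\label{star1}
\|f\|_2+\|\G f\|_\infty+\big\|\K|f|\big\|_\infty\le C\|f\|_* .
\end{equation}
At every time the solution satisfies
\begin{equation}\label{star2}
\|u\|_*\le C(1+\|\G u\|_\infty),\qquad\|u\|_2^2\le C\|u\|_* .
\end{equation}
For the first bound take $\gamma=(\Delta u)^+$. By \eqref{rep} and \eqref{upper}, $|u+\K\gamma|\le C$, whence $\K^2\gamma\le C+\|\G u\|_\infty$. For the second, \eqref{rep} with $g=\G u$ gives $\|u\|_2^2\le2E\|\G u\|_\infty$.

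Throughout this section $J=[a,a+\tau]$, $v$ is a small solution on $[a,\infty)$, and $z:=u-v$. We assume
\[
\|z(a)\|_*\le m<\infty,\qquad\|z(a)\|_2\le\vep,\qquad\text{and set}\quad\chi:=(1+\tau)^{1/2}\vep^\theta .
\]
Note that $\phi(v)\le E$ and $|v|\le C$, and that $\|z(t)\|_2\le\vep$ for $t\ge a$.

\begin{prop}\label{quad}
For all $t\in J$ we have $\|z(t)\|_*\le m+C\chi$. For $t\in[a+\tau/2,a+\tau]$ we have
\begin{equation}\label{quadest}
\|z(t)\|_*\le C\Big[\frac{(m+\chi)(m+\chi+\vep\sqrt\tau)}{\tau}+\chi+\Big(\frac{\vep^2}\tau\Big)^{1/p}\Big].
\end{equation}
\end{prop}

The proof rests on four lemmas.

\subsection{Relative dissipation}
For $t>a$ put $\sigma:=e^{-\Delta v}\in[1/e,e]$, $h:=\sigma-w$ and $\ell:=\log(\sigma/w)$. Then $z_t=-\Delta h$ and $\Delta z=\mu+\ell$. Define a nonnegative measure and a bounded function by
\[
\D:=\sigma\mu+\sigma\ell(1-e^{-\ell})\dd x,\qquad f:=\ell\,\mathbf 1_{\{|\ell|\le1\}} .
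\]
Since $\ell(1-e^{-\ell})\ge c\min\{\ell^2,|\ell|\}$, we have
\begin{equation}\label{split}
|\Delta z-f|\le C\D,\qquad\|f\|_p^p\le\|f\|_2^2\le C\D(\ob).
\end{equation}

\begin{lem}\label{diss}
For $t>a$ and $\eta\in\T$,
\begin{equation}\label{weighted}
\int_{\ob}\eta\dd\D=\int_\om z\,\Delta(\eta h)\dd x .
\end{equation}
In particular $\D(\ob)=-\frac12\ddt\|z\|_2^2$ a.e., and the measure $\D_J:=\int_J\D\dd t$ has mass at most $\frac12\|z(a)\|_2^2$. Moreover, for $\rho>0$ and any $t>a$ with $\|z(t)\|_*<\infty$,
\begin{equation}\label{high}
\|z-P_\rho z\|_2^2\le C\min\{\rho,1\}\,\|z\|_2\,\D(\ob)^{1/2}+C\|z\|_*\,\D(\ob).
\end{equation}
\end{lem}

\begin{proof}
Since $\eta\sigma\in\T$, we have $\int z\Delta(\eta\sigma)=\int\eta\sigma\dd\mu+\int\eta\sigma\ell$. By \eqref{compl},
\[
\int_\om z\Delta(\eta w)\dd x=-\int_\om\eta w(\log w+\Delta v)\dd x=\int_\om\eta w\ell\dd x .
\]
Subtracting gives \eqref{weighted}, which also shows that $t\mapsto\D$ is weakly-$*$ measurable. The choice $\eta=1$ gives the next two assertions.

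Let $g:=(1-P_\rho)\G z$. The spectral theorem gives $\|g\|_2\le C\min\{\rho,1\}\|z\|_2$, and \eqref{star1} gives $\|g\|_\infty\le C\|z\|_*$. As $0\le1-P_\rho\le1$ on $L^2$, it follows from \eqref{rep} and \eqref{split} that
\[
\|z-P_\rho z\|_2^2\le\int_\om z(z-P_\rho z)\dd x=-\int_\om z\Delta g\dd x\le\|g\|_2\|f\|_2+C\|g\|_\infty\D(\ob).
\]
This proves \eqref{high}.
\end{proof}

\subsection{Estimates for the bilinear term}

\begin{lem}\label{envelope}
There is $\xi\ge0$ with $\|\xi\|_p\le C\chi$ such that the following holds a.e.\ in $\om$, with $Z:=|z(a)|+\xi$. For $s\le t$ in $J$,
\begin{equation}\label{env1}
z(s)-z(t)\le\xi,\qquad z(t)\le\xi,\qquad|z(t)|\le Z .
\end{equation}
For every partition $a=t_0<\dots<t_N=a+\tau$,
\begin{equation}\label{env2}
\sum_{i=1}^N|z(t_i)-z(t_{i-1})|\le4N^\beta Z .
\end{equation}
\end{lem}

\begin{proof}
Write $\omega_N=\omega_N[z]$. Along a finite sequence of times, the sum of the increases of $v$ equals the sum of its decreases plus its net change. Hence $\omega_N\le\omega_N[u]+\omega_N[v]+2\sup|v|$. Proposition \ref{modulus}, applied to $u$ and to $v$, gives
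\[
\|\omega_N\|_{8p}\le C(1+\tau)^{1/2}N^{1/2+\theta}.
\]
Next, $\omega_N\le\int_J|z_t|\dd t$, so $\|\omega_N\|_2\le C\tau^{1/2}$. Also $\omega_N\le2N\sup_J|z|$, and
\[
\int_\om\sup_Jz^2\dd x\le\vep^2+2\int_J\|z\|_2\|z_t\|_2\dd t\le\vep^2+C\vep\tau^{1/2}.
\]
Using this last bound only when $\vep\le1$, we obtain
\[
\|\omega_N\|_2\le C(1+\tau)^{1/2}\min\{1,N\vep^{1/2}\}\le C(1+\tau)^{1/2}N^{1/4}\vep^{1/8}.
\]
Since $\frac14+(p-1)(\frac12+\theta)\le\frac p2-\frac18$, it follows that
\[
\|\omega_N\|_p^p\le\|\omega_N\|_2\|\omega_N\|_{2p-2}^{p-1}\le C(1+\tau)^{p/2}\vep^{1/8}N^{p/2-1/8}.
\]
That is, $\|\omega_N\|_p\le C\chi N^{1/2-\theta}$. Define
\[
\xi:=z(a+\tau)^++\sum_{n\ge0}2^{-n\beta}\omega_{2^n}.
\]
By \eqref{upper} we have $z\le C$, so $\|z(a+\tau)^+\|_p\le C\min\{1,\vep^{2/p}\}\le C\vep^\theta$. As $\beta>\frac12-\theta$, we conclude that $\|\xi\|_p\le C\chi$.

The bounds \eqref{env1} follow from $z(s)-z(t)\le\omega_1$, which implies $z(a)-\omega_1\le z(t)\le z(a+\tau)+\omega_1$. Since $\omega_N$ is nondecreasing in $N$, we have $\omega_N\le2N^\beta\sum_n2^{-n\beta}\omega_{2^n}$. The left side of \eqref{env2} is at most $z(a+\tau)-z(a)+2\omega_N$, and \eqref{env2} follows.
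\end{proof}

The next lemma is where $\beta<\frac12$ is needed. Its proof is Young's \cite{Yo}.

\begin{lem}\label{young}
For a.e.\ $(x,y)\in\om\times\om$, we have $\big|\int_Jz(x,t)\,z_t(y,t)\dd t\big|\le CZ(x)Z(y)$.
\end{lem}

\begin{proof}
Take a partition of $J$ into $N\ge2$ intervals, and set $\delta_i(x)=z(x,t_i)-z(x,t_{i-1})$. Consider the Riemann sum $\sum_iz(x,t_{i-1})\delta_i(y)$. Deleting the interior point $t_i$ changes it by $-\delta_i(x)\delta_{i+1}(y)$. By \eqref{env2} and the Cauchy--Schwarz inequality,
\[
\sum_{i=1}^{N-1}|\delta_i(x)\delta_{i+1}(y)|^{1/2}\le4N^\beta\big(Z(x)Z(y)\big)^{1/2}.
\]
So some point can be deleted at a cost of at most $16N^{2\beta}(N-1)^{-2}Z(x)Z(y)$. These costs are summable in $N$. For the trivial partition the Riemann sum is at most $2Z(x)Z(y)$ in absolute value. Thus all Riemann sums are bounded by $CZ(x)Z(y)$, and they converge to the integral as the mesh tends to zero.
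\end{proof}

For $d\ge4$ and $1\le\alpha\le4$, let $I_\alpha$ be the integral operator on $\ob$ with kernel $|x-y|^{\alpha-d}$. On nonnegative measures,
\begin{equation}\label{riesz}
C^{-1}I_2\le\K\le CI_2,\qquad I_1\K\le CI_3,\qquad I_4\le C\K^2 .
\end{equation}
The second bound follows from the composition formula for Riesz kernels. For the third, integrate $K(x,y')K(y',y)$ over $y'\in\om\cap B(x,|x-y|)$.

\begin{lem}\label{potential}
Let $d\ge4$. Every measurable $Z\ge0$ satisfies
\[
\K^2(Z^2)+I_3(Z\,I_1Z)+\K(Z\,\K Z)\le C\|Z\|_*^2\qquad\text{in }\om .
\]
\end{lem}

\begin{proof}
By homogeneity assume $Z\le U+\xi$, where $U=\K\gamma$, $\|\K U\|_\infty\le1$ and $\|\xi\|_p\le1$. The third term is bounded by \eqref{star1}.

One of $|x-y|$ and $|y-y'|$ is at least $|x-y'|/2$. So \eqref{green} gives the 3G inequality
\[
K(x,y)K(y,y')\le CK(x,y')\big(K(x,y)+K(y,y')\big).
\]
Multiplying by $U(y)$ and integrating with respect to $\mathrm dy\dd\gamma(y')$, we find
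\[
\K(U^2)(x)\le C\int_{\ob}K(x,y')\big(\K U(x)+\K U(y')\big)\dd\gamma(y')\le CU(x).
\]
Also $\K(\xi^2)\le C$, because $p>d$. Hence $\K^2(Z^2)\le C$.

By \eqref{riesz} and the Cauchy--Schwarz inequality, $(I_1U)^2\le C(I_3\gamma)^2\le CI_2\gamma\,I_4\gamma\le CU$. Moreover $I_1\xi\le C$, again because $p>d$. Thus $(I_1Z)^2\le C(1+U)$, and
\[
I_3(Z\,I_1Z)\le\big(I_4(Z^2)\big)^{1/2}\big(I_2((I_1Z)^2)\big)^{1/2}\le C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{quad}]
Take $\xi$ and $Z$ from Lemma \ref{envelope}. Then $\|z(t)\|_*\le\|Z\|_*\le m+C\chi$ on $J$. We claim that
\begin{equation}\label{claim}
\|\K^2\D_J\|_\infty\le C(m+\chi)(m+\chi+\vep\sqrt\tau).
\end{equation}
If $d\le3$, the left side is at most $C\D_J(\ob)\le C\|z(a)\|_2^2\le Cm^2$.

Let $d\ge4$. Take $0\le\zeta\in C_c^\infty(\om)$ with $\int\zeta=1$, and put $\eta:=\K^2\zeta\in\T$. Then $\Delta\eta=-\G\zeta$, and
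\begin{equation}\label{eta}
\eta\ge0,\qquad|\nabla\eta|\le CI_3\zeta,\qquad|\Delta\eta|\le C\K\zeta .
\end{equation}
Insert $\Delta h=-z_t$ and $h=\bar h+\G z_t$ in \eqref{weighted}, and integrate over $J$. This gives
\begin{align*}
\int_\om\zeta\,\K^2\D_J\dd x={}&\frac12\int_\om\eta\big(z(a)^2-z(a+\tau)^2\big)\dd x+\int_J\bar h\int_\om z\Delta\eta\dd x\dd t\\
&+\int_\om\int_\om k(x,y)\int_Jz(x,t)z_t(y,t)\dd t\dd y\dd x,
\end{align*}
where
\[
k(x,y):=2\nabla\eta(x)\cdot\nabla_xG(x,y)+\Delta\eta(x)\,G(x,y).
\]
Fubini's theorem applies because $\eta$ is smooth, $I_1$ is bounded on $L^2(\om)$, and $z,z_t\in L^2(\om\times J)$.

By Lemma \ref{young}, \eqref{eta}, the symmetry of the kernels and Lemma \ref{potential}, the first and third terms on the right add up to at most
\[
C\int_\om\zeta\,\big[\K^2(Z^2)+I_3(Z\,I_1Z)+\K(Z\,\K Z)\big]\dd x\le C\|Z\|_*^2 .
\]
For the second term, \eqref{vi} applied to $u$ and to $v$ gives
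\[
|\om|\,|\bar h|=|\phi(v)-\phi(u)|\le(\|u_t\|_2+\|v_t\|_2)\,\vep .
\]
Hence $\int_J|\bar h|\dd t\le C\vep\sqrt\tau$. Also $|\int z\Delta\eta|\le C\|\K Z\|_\infty\le C\|Z\|_*$. Since $\zeta$ is arbitrary, \eqref{claim} follows.

Now let $t\in[a+\tau/2,a+\tau]$. By \eqref{env1}, $|z(t)|\le|z(s)|+\xi$ for all $s\in[a,a+\tau/2]$. By \eqref{rep} and \eqref{split}, $|z(s)|\le C\K\D(s)+C\|f(s)\|_p$ for $s>a$. Averaging in $s$ gives
\[
|z(t)|\le\frac C\tau\K\D_J+\frac C\tau\int_J\|f\|_p\dd s+\xi\le\frac C\tau\K\D_J+C\Big(\frac{\vep^2}\tau\Big)^{1/p}+\xi .
\]
Together with \eqref{claim}, this proves \eqref{quadest}.
\end{proof}

\section{Classical solution}\label{sec4}

\subsection{Regularity of solutions with small potential}

\begin{prop}\label{epsreg}
There is $\delta_*>0$, depending only on $\om$ and $E$, with the following property. If $\|u(a_0)\|_*\le\delta_*$, then $u$ is a small solution on $[a_\infty,\infty)$ for some $a_\infty\in[a_0,a_0+1]$.
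\end{prop}

\begin{proof}
Step 1. One improvement.

Put $\kappa:=16p$, and let $\delta>0$ be small. Suppose that $v$ is a small solution on $[a,\infty)$ and that $z=u-v$ satisfies
\begin{equation}\label{hyp}
\|z(a)\|_*\le\delta,\qquad\|z(a)\|_2\le\delta^\kappa .
\end{equation}
Apply Section \ref{sec3} with $m=\delta$, $\vep=\delta^\kappa$ and $\tau=\delta^{1/4}$, so that $\chi\le2\delta^2$. By Proposition \ref{quad} and Lemma \ref{diss}, there is $a'\in[a+\tau/2,a+\tau]$ such that
\[
\|z(a')\|_*\le C\delta^{7/4},\qquad\D(a')(\ob)\le\delta^{2\kappa-1/4}.
\]
Let $g:=P_\delta z(a')\in Y_1$. Since $\|P_s\|_{L^2\to L^\infty}\le Cs^{-d/4}$ for $s\le1$, we have
\[
\|g\|_X\le C\|A^2g\|_p\le C\delta^{\kappa-2-d/4}.
\]
By \eqref{high},
\[
\|z(a')-g\|_2^2\le C\delta^{2\kappa+7/8}+C\delta^{2\kappa+3/2}.
\]
Set $\delta':=\delta^{1+1/(4\kappa)}$, so that $(\delta')^{2\kappa}=\delta^{2\kappa+1/2}$. If $\delta$ is below a threshold depending only on $\om$ and $E$, these bounds give
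\begin{equation}\label{concl}
\|g\|_X\le\delta^2,\qquad\|z(a')-g\|_*\le\delta',\qquad\|z(a')-g\|_2\le(\delta')^\kappa .
\end{equation}

Step 2. Iteration.

Let $\delta_{k+1}=\delta_k^{1+1/(4\kappa)}$, where $\delta_0$ is below this threshold and so small that
\[
L\sum_{k\ge0}\delta_k^2\le r_0,\qquad\sum_{k\ge0}\delta_k^{1/4}\le1 .
\]
By \eqref{star1} we can choose $\delta_*$ so that \eqref{hyp} holds for $(v,a,\delta)=(0,a_0,\delta_0)$. Put $v_0=0$.

Suppose that $(v_k,a_k,\delta_k)$ satisfies \eqref{hyp} and that $\sup_{t\ge a_k}\|v_k(t)\|_X\le L\sum_{j<k}\delta_j^2$. Step 1 gives a time $a_{k+1}\in(a_k,a_k+\delta_k^{1/4}]$ and a function $g_k$. Let $v_{k+1}$ be the solution with
\[
v_{k+1}(a_{k+1})=v_k(a_{k+1})+g_k .
\]
Both $v_k(a_{k+1})$ and $v_{k+1}(a_{k+1})$ have norm at most $r_0$ in $X$. Hence \eqref{lip} yields
\[
\sup_{t\ge a_{k+1}}\|v_{k+1}(t)-v_k(t)\|_X\le L\delta_k^2 .
\]
With \eqref{concl}, this closes the induction.

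The times $a_k$ increase to some $a_\infty\le a_0+1$. The sequence $v_k(a_\infty)$ converges in $X$ to a limit of norm at most $r_0$. By the $L^2$ contraction, $\|u(a_\infty)-v_k(a_\infty)\|_2\le\delta_k^\kappa\to0$. So the limit is $u(a_\infty)$.
\end{proof}

\subsection{The necessary and sufficient condition}

\begin{defn}
The regularization time $T_*\in[0,\infty]$ of a solution $u$ is the infimum of all $T\ge0$ such that $u\in C^\infty(\ob\times(T,\infty))$ and
\[
(\Delta u(t))_\bot=0,\qquad|\Delta u(t)|\le1\qquad\text{for all }t>T .
\]
\end{defn}

By Lemma \ref{subdiff} and the definition of $\TV$, the equation and both boundary conditions in \eqref{maineq} hold classically for $t>T_*$.

\begin{thm}\label{mainth}
Let $d\ge1$, let $u^0\in H$ satisfy $\phi(u^0)\le E<\infty$, and set $M:=\|\G u^0\|_\infty\in[0,\infty]$. Let $u$ be the solution of \eqref{maineq}.
\begin{enumerate}[(i)]
\item If $M<\infty$, then $u$ becomes a smooth classical solution in finite time. More precisely,
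\[
C^{-1}M-1\le T_*\le C(1+M),\qquad C=C(\om,E).
\]
As $t\to\infty$, $u(t)$ tends to zero exponentially in every $C^k(\ob)$, and $\|u(t)\|_2=O(e^{-\lambda_1^2t})$.
\item If $M=\infty$, then for every $t>0$
\[
u(t)\notin L^q(\om)\quad\text{for all }q>\frac d2,\qquad\essinf_\om e^{-(\Delta u(t))_\|}=0 .
\]
In particular $u$ is not a classical solution on any time interval, and $T_*=\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
In Steps 1 to 3 we assume $M<\infty$ and use Section \ref{sec3} with $v=0$.

Step 1. Halving a large potential.

Let $B\ge1$ and $\Lambda\ge B^4$, and suppose that $\|u(a)\|_*\le\Lambda$. By \eqref{star2} we may take $m=\Lambda$ and $\vep=C\Lambda^{1/2}$. With $\tau=B\Lambda$ we have
\[
\chi\le CB^{1/2}\Lambda^{3/4}\le CB^{-1/2}\Lambda,\qquad\vep\sqrt\tau\le CB^{1/2}\Lambda,\qquad\vep^2/\tau\le C .
\]
So \eqref{quadest} gives $\|u(a+\tau)\|_*\le CB^{-1/2}\Lambda$, with $C$ independent of $B$ and $\Lambda$. We can therefore fix $B=B(\om,E)$ such that, for all $\Lambda\ge\Lambda_0:=B^4$,
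\begin{equation}\label{halve}
\|u(a)\|_*\le\Lambda\quad\Longrightarrow\quad\|u(a+B\Lambda)\|_*\le\frac\Lambda2\ \text{ and }\sup_{[a,a+B\Lambda]}\|u\|_*\le C\Lambda .
\end{equation}
Let $j\ge0$ be the least integer with $\|u^0\|_*\le2^j\Lambda_0$. By \eqref{star2}, $2^j\le C(1+M)$. Applying \eqref{halve} $j$ times, we reach a time
\[
t_1\le2^{j+1}B\Lambda_0\le C(1+M)
\]
at which $\|u(t_1)\|_*\le\Lambda_0$. Repeated use of \eqref{halve} with $\Lambda=\Lambda_0$ then gives $\|u(t)\|_*\le C$ for all $t\ge t_1$.

Step 2. The bounds for $T_*$.

Letting $\rho\to\infty$ in \eqref{high}, we obtain
\[
\|u\|_2^2\le C\D(\ob)=-\frac C2\ddt\|u\|_2^2\qquad\text{for a.e. }t>t_1 .
\]
Hence $\|u(t)\|_2\le Ce^{-c(t-t_1)}$ for $t\ge t_1$. For $\tau\ge1$, apply \eqref{quadest} with $a=t_1+\tau$, $m=C$ and $\vep=Ce^{-c\tau}$. This gives $\|u(t_1+2\tau)\|_*\le C/\tau$. Choose $\tau=\tau(\om,E)$ with $C/\tau\le\delta_*$. Propositions \ref{epsreg} and \ref{small} show that
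\[
T_*\le t_1+2\tau+1\le C(1+M).
\]
Conversely, if $t>T_*$ then $|\Delta u(t)|\le1$, so $\|\G u(t)\|_\infty\le C$. By \eqref{Wbound}, $M\le C(1+t)$. Letting $t\downarrow T_*$ gives the lower bound.

Step 3. Decay.

For large $t$, all derivatives of $u$ are bounded by Proposition \ref{small}. Interpolation with the $L^2$ decay gives exponential decay in every $C^k(\ob)$. For $t>T_*$,
\[
-\frac12\ddt\|u\|_2^2=\int_\om\Delta u\,(1-e^{-\Delta u})\dd x\ge(1-\|\Delta u\|_\infty)\,\lambda_1^2\,\|u\|_2^2 .
\]
As $\|\Delta u\|_\infty$ is integrable on $(T_*,\infty)$, we get $\|u(t)\|_2=O(e^{-\lambda_1^2t})$.

Step 4. Unbounded potential.

Let $M=\infty$, which forces $d\ge4$, and let $t>0$. By \eqref{Wbound}, $\G u(t)$ is unbounded. Hence $u(t)\notin L^q$ for $q>d/2$.

Suppose that $w(t)\ge k>0$. Then $\log w\in L^2$, and \eqref{compl} and \eqref{rep} give
\[
-\int_\om w\log w\dd x=\lim_{s\to0}\int_{\ob}P_sw\dd(\Delta u)\ge k\,\mu(\ob)-\int_\om w\log w\dd x .
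\]
Thus $\mu=0$ and $\Delta u\le-\log k$. By \eqref{rep} and \eqref{upper}, $u(t)$ is then bounded, a contradiction.
\end{proof}

\subsection{Initial data in Lebesgue spaces}\label{sec4.3}
We finally drop the assumption of finite energy.

\begin{cor}\label{corLq}
\begin{enumerate}[(i)]
\item Let $u^0\in H$, with $(u^0)^-\in L^q(\om)$ for some $q>d/2$. Then $T_*$ is finite, and is bounded in terms of $\om$, $q$, $\|u^0\|_2$ and $\|(u^0)^-\|_q$.
\item If $d\ge4$, there is $u^0\in H\cap L^{d/2}(\om)$ with $\Delta u^0\in L^1(\om)$ and $e^{-\Delta u^0}\in C^\infty(\ob)$ to which Theorem \ref{mainth}(ii) applies.
\end{enumerate}
In particular, every solution eventually becomes smooth if and only if $d\le3$.
\end{cor}

\begin{proof}
(i) We may assume $2\le q<\infty$. Lemma \ref{kato} with the constant barrier $b=-k$ gives
\[
\frac12\ddt\|(u+k)^-\|_2^2\le|\{u<-k\}| .
\]
Integrate in time, and then in $k$ by means of \eqref{layer}. For $2<r\le q$ we obtain
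\[
\int_\om(u(t)^-)^r\dd x\le\int_\om((u^0)^-)^r\dd x+r(r-1)\int_0^t\int_\om(u^-)^{r-2}\dd x\dd t' .
\]
Starting from $\|u(t)\|_2\le\|u^0\|_2$, finitely many applications bound $\|u(t)^-\|_q$ on $[0,1]$. By \eqref{energy} and \eqref{upper}, $\phi(u(1))$ and $\|u(1)^+\|_\infty$ are bounded too. Hence so is $\|\G u(1)\|_\infty$, and Theorem \ref{mainth} applies to the datum $u(1)$.

(ii) Assume $0\in\om$. Let $0\le\zeta\in C_c^\infty(\om\cap B(0,\frac12))$ equal $1$ near $0$. With $s:=\log(1/|x|)$, set
\[
g:=\frac{\zeta}{|x|^2\,s},\qquad u^0:=\bar g-g .
\]
Then $u^0\in L^{d/2}\subset L^2$, because $\int^\infty s^{-d/2}\dd s<\infty$. Near the origin,
\[
\Delta u^0=\frac1{|x|^4}\Big(\frac{2(d-4)}{s}+\frac{6-d}{s^2}-\frac2{s^3}\Big).
\]
For every $d\ge4$ this is positive and integrable near $0$. Since $|x|^{d-1}(g+|\nabla g|)\to0$ as $x\to0$, there is no mass at the origin. The function $e^{-\Delta u^0}$ vanishes there with all its derivatives, so it is smooth and $\phi(u^0)<\infty$. Finally,
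\[
\int_\om|x|^{2-d}g\dd x\ge c\int^\infty\frac{\mathrm ds}s=\infty .
\]
By \eqref{green} and Fatou's lemma, $\G u^0(x)\to-\infty$ as $x\to0$.
\end{proof}

\begin{remark}
Two questions are not decided here. In Theorem \ref{mainth}(ii) the solution is singular at all times, but we do not show that the measure $(\Delta u)_\bot$ itself is nonzero. For data of infinite energy, the theorem applies from any time $t_0>0$, so $T_*<\infty$ if and only if $\G u(t_0)$ is bounded. We do not know whether, for such data, the boundedness of $\G u^0$ is sufficient.
\end{remark}

\end{document}
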